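\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\bT{\mathbb{T}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bA{\mathbb{A}}
\newcommand\bM{\mathbb{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\cF{\mathcal{F}}
\newcommand\cB{\mathcal{B}}
\newcommand\cS{\mathcal{S}}

\begin{document}

\title[It\^o equations with drift in mixed-norm spaces]
{On the exact range of solvability of It\^o equations with measurable diffusion and drift in mixed-norm spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each ellipticity constant and each order of integration, we give necessary and sufficient conditions on $p,q\in(1,\infty)$ for the weak solvability of all It\^o equations with measurable diffusion and drift of finite mixed $(p,q)$-norm. For $L^t_qL^x_p$ the conditions are $d/p+1/q\le1$ and $p>s_*$, where $s_*<d+1$ is an exponent attached to equations without drift. The second condition is superfluous exactly when the ellipticity ratio of the diffusion coefficient is at most $2d-1$. In the plane all conditions are explicit.
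\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge2$ and $\delta\in(0,1]$, and let $\bS_\delta$ consist of the symmetric $d\times d$ matrices with spectrum in $[\delta,\delta^{-1}]$. This paper is about weak solutions of
\begin{equation}\label{sde}
x_t=x^0+\int_0^t\sigma(t^0+r,x_r)\,dw_r+\int_0^tb(t^0+r,x_r)\,dr,\qquad t\ge0.
\end{equation}
Here $\sigma:\bR^{d+1}\to\bS_\delta$ and $b:\bR^{d+1}\to\bR^d$ are Borel, and the last integral is required to converge absolutely. The drift is taken from one of the spaces $L^t_qL^x_p$, $L^x_pL^t_q$, whose norms are, respectively,
$$
\Big(\int_{\bR}\Big(\int_{\bR^d}|f|^p\,dx\Big)^{q/p}dt\Big)^{1/q},\qquad
\Big(\int_{\bR^d}\Big(\int_{\bR}|f|^q\,dt\Big)^{p/q}dx\Big)^{1/p}.
$$

Krylov \cite[Theorem 3.1 and Remark 3.1]{K20}, extending the case $p=q$ of Gy\"ongy and Mart\'inez \cite{GM}, proved that \eqref{sde} is solvable if $d/p+1/q\le1$ and the inner exponent of the norm is the larger of $p,q$. This selects the smaller of the two spaces and forces the inner exponent to be at least $d+1$. We determine how far this restriction can be removed.

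The answer involves one number. Put $\bA=\{\sigma^2/2:\sigma\in\bS_\delta\}$, $\bT=\bR^{d+1}/\bZ^{d+1}$, and
$$
\cP u=\partial_tu+\max_{a\in\bA}a^{ij}D_{ij}u .
$$
Call $s\in[1,\infty)$ \emph{admissible} if
$$
\inf_{u\in C^\infty(\bT)}\|(1-\cP u)_+\|_{L_s(\bT)}>0,
$$
and let $s_*=s_*(d,\delta)$ be the infimum of the admissible numbers. By Lemma \ref{open} below, $s_*$ is the critical exponent in the Aleksandrov--Krylov estimate for stationary periodic diffusions without drift.

\begin{theorem}\label{main}
Let $p,q\in(1,\infty)$ and let $X$ be one of the two spaces above. Equation \eqref{sde} has a weak solution for every Borel $\bS_\delta$-valued $\sigma$, every $b\in X$, and every $(t^0,x^0)$ if and only if
\begin{align}
&\frac dp+\frac1q\le1,\quad p>s_*, &&\text{when }X=L^t_qL^x_p;\label{ca}\\
&\frac dp+\frac1q\le1,\quad \frac{d-1}p+\frac2q\le1,\quad q>s_*, &&\text{when }X=L^x_pL^t_q.\label{cb}
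\end{align}
\end{theorem}

\begin{theorem}\label{value}
Let $\mu=(1-\delta^2)/(1+\delta^2)$. If $\delta^{-2}\le2d-1$, then $s_*\le d$. If $\delta^{-2}>2d-1$, then
$$
d<1+d\mu\le s_*\le d-1+2\mu<d+1 .
$$
\end{theorem}

Since $s_*<d+1$, Theorem \ref{main} strictly enlarges the class of drifts in \cite{K20} for every $\delta$. The two theorems also give the following.
\begin{itemize}
\item Solvability holds in $L^t_qL^x_p$ in the whole range $d/p+1/q\le1$ if and only if $\delta^{-2}\le2d-1$.
\item If $\delta^{-2}>2d-1$, solvability fails for some drifts satisfying the subcritical condition $d/p+2/q<1$.
\item If $d=2$, the last condition in \eqref{ca} and in \eqref{cb} amounts to the inner exponent being larger than $(3-\delta^2)/(1+\delta^2)$.
\end{itemize}
For $d\ge3$ we do not obtain a formula for $s_*$. We expect the lower bound in Theorem \ref{value} to be exact; see Remark \ref{last}.

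For $\sigma=I$, Butkovsky and Gallay \cite{BG} proved existence in $L^t_qL^x_p$ when $d/p+1/q<1$ and gave counterexamples when $d/p+1/q>1$. Galeati \cite{Ga} treated the strict inequality for $\sigma$ uniformly continuous in $x$. The case $d/p+1/q=1$, $p<q$, appears to be new even for $\sigma=I$. For measurable $\sigma$, Krylov \cite{K26} recently localized the assumption of \cite{K20}, keeping its rule for the order of integration. In \cite{K21} he lowered the exponents in the estimates of occupation measures under an additional scale-invariant condition on $b$. Our main estimate, Theorem \ref{est}, involves the drift only through $E\int|b_t|\,dt$.

The phenomenon behind the inequality $s_*<d+1$ goes back to Fabes and Stroock \cite{FaS}. The elliptic analogues of $s_*$ were recently found in \cite{CTW} and \cite{HW}. For parabolic equations in one space dimension, two-sided bounds are due to Dong and Li \cite{DL}. Other borrowed ideas are credited where they are used.

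Section 2 contains the counterexamples and Section 3 the full existence statement. Sections 4 and 5 supply the estimates, and Sections 6 and 7 complete the proofs.

We write $z=(t,x)$ and $p'=p/(p-1)$. The symbols $Du$, $D^2u$ stand for the gradient and Hessian in $x$. Let $K_r(x)$ be the open cube with center $x$ and edge $2r$, and let $C_r(z)=(t-r^2,t+r^2)\times K_r(x)$. These cylinders are the balls of the metric $\max(|t-\tilde t|^{1/2},\max_i|x^i-\tilde x^i|)$. Constants denoted by $N$ may change from line to line.

\section{Examples of nonexistence}

The first example shows that the conditions not involving $s_*$ are necessary. For $d/p+1/q>1$ other examples are in \cite{K20,BG}.

\begin{example}\label{trap}
Take $\beta\in(0,1)$ and $\kappa\in\{0,1\}$. For $t\in[0,1)$ set
$$
\theta(t)=-\ln(1-t),\quad r(t)=(1-t)^\beta,\quad \gamma_t=\kappa(\cos\theta(t),\sin\theta(t),0,\dots,0),
$$
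$$
b(t,x)=-4\theta'(t)\frac{x-\gamma_t}{|x-\gamma_t|}I_{|x-\gamma_t|<r(t)},
$$
where $0/|0|$ is a fixed unit vector. For other $t$ let $b=0$.

Consider the part of $b$ on which $h/2<1-t\le h$, where $h=2^{-j}$. If $\kappa=0$, its norm in either space is at most $Nh^{-1+1/q+\beta d/p}$. If $\kappa=1$, it vanishes for $x$ outside a set of measure $Nh^{\beta(d-1)}$, and for each $x$ it vanishes outside a set of times of measure $Nh^{1+\beta}$. Its norm in $L^x_pL^t_q$ is then at most $Nh^{-1+(1+\beta)/q+\beta(d-1)/p}$. Thus, for $\beta$ close to $1$, the drift belongs to both spaces if $\kappa=0$ and $d/p+1/q>1$, and it belongs to $L^x_pL^t_q$ if $\kappa=1$ and $(d-1)/p+2/q>1$.

Suppose \eqref{sde} has a solution with $\sigma=I$ and $(t^0,x^0)=(0,\gamma_0)$. Put $y_t=x_t-\gamma_t$. Let $[w]$ be the H\"older seminorm of $w$ on $[0,1]$ of order $\beta/(1+\beta)<1/2$. Assume that $|y_t|$ reaches $r(t)$ for the first time at some $\tau<1$. Let $t_1$ be the least $t\in[0,\tau]$ with $\theta(\tau)-\theta(t)\le r(t)$. Then
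$$
|y_{t_1}|\le\theta(\tau)-\theta(t_1),\qquad \tau-t_1\le(1-t_1)^{1+\beta},\qquad r(t_1)\le3r(\tau).
$$
In particular, $\omega:=\max_{[t_1,\tau]}|w_t-w_{t_1}|\le3[w]r(\tau)$. The function $\eta_t=y_t-(w_t-w_{t_1})$ is absolutely continuous on $[t_1,\tau]$. When $|\eta_t|>2\omega$, the angle between $\eta_t$ and $y_t$ is at most $\pi/6$, so that $|\eta_t|'\le-\theta'(t)$. It follows that $|\eta_\tau|\le2\omega$ and $r(\tau)\le3\omega\le9[w]r(\tau)$.

Hence there is no such $\tau$ on the event $\{[w]<1/9\}$, which has positive probability. On this event $\int_0^1|b(t,x_t)|\,dt=\infty$, a contradiction.
\end{example}

The second obstruction comes from the diffusion coefficient.

\begin{lemma}\label{shear}
Suppose $s$ is not admissible, and let $\lambda,\varepsilon>0$. There is $u\in C^\infty(\bT)$ with $|u|+|Du|\le1$ such that $f=(\lambda-\cP u)_+$ satisfies
$$
\sup_t\int_{[0,1]^d}f^s\,dx+\sup_x\int_0^1f^s\,dt\le\varepsilon .
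$$
\end{lemma}

\begin{proof}
By homogeneity there is $v\in C^\infty(\bT)$ such that $g=(\lambda-\cP v)_+$ has $\int_\bT g^s<\varepsilon/2$. For a large integer $m$ put $n=m^d$, $\omega=(1,m,\dots,m^{d-1})$, and
$$
\Theta(t,x)=(n^2t+x^1,\,nx+\omega t),\qquad u=n^{-2}v\circ\Theta .
$$
As $m\to\infty$, we have $|u|+|Du|\to0$ and $f-g\circ\Theta\to0$ uniformly. For large $m$, a given nontrivial character of $\bT$ composed with $\Theta$ has nonzero frequency both in $t$ and in $x$. By approximating $g^s$ with trigonometric polynomials, we see that the means of $g^s\circ\Theta$ in $x$ and in $t$ both converge uniformly to $\int_\bT g^s$.
\end{proof}

\begin{theorem}\label{none}
Suppose $s$ is not admissible. There are a Borel $\bS_\delta$-valued $\sigma$ and a Borel $b$ with the following properties.

(i) $b\in L^t_qL^x_p$ for $p\in[1,s]$, $q\in[1,\infty]$, and $b\in L^x_pL^t_q$ for $q\in[1,s]$, $p\in[1,\infty]$.

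(ii) For no $(t^0,x^0)$ does \eqref{sde} have a solution on $[0,\tau]$, where $\tau$ is a stopping time with $P(\tau>0)>0$.
\end{theorem}

\begin{proof}
Take a dense sequence $t_k$ in $\bR$. We construct intervals $J_k=(t_k,t_k+l_k)$ and functions $u_k,f_k$ recursively. First choose $l_k>0$ with
$$
l_k\le2^{-k}\big(1+\max_{j<k}\sup|D^2u_j|\big)^{-1}.
$$
Then take $u_k,f_k$ from Lemma \ref{shear} with $\lambda=k/l_k$. By H\"older's inequality we can choose $\varepsilon$ so small that all the norms in (i) of $g_k=f_kI_{t\in J_k,|x|<k}$ are at most $2^{-k}$. Let $\sigma_k$ be a Borel $\bS_\delta$-valued function such that $\sigma_k^2/2$ attains the maximum in $\cP u_k$.

Almost every $t$ lies in only finitely many $J_k$. For these $t$ set $b=(\sum_kg_k,0,\dots,0)$, and otherwise set $b=0$. Let $\sigma(t,\cdot)=\sigma_k(t,\cdot)$ if $k$ is the largest index with $t\in J_k$, and let $\sigma(t,\cdot)=I$ if there is no largest index. Then (i) holds.

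Suppose a solution as in (ii) exists, and take $T>0$ with $P(\tau>T)>0$. Infinitely many $J_k$ lie in $(t^0,t^0+T)$. On $J_k$ the expression $\partial_tu_k+\frac12\tr(\sigma^2D^2u_k)$ equals $\cP u_k\ge k/l_k-f_k$, except for $t\in\bigcup_{j>k}J_j$. By the choice of $l_j$, the time integral of the discrepancy is at most $N(d,\delta)$. It\^o's formula for $u_k$ on $J_k$ therefore gives
$$
k\le N+2\int_0^T|b(t^0+t,x_t)|\,dt+|m_k|
$$
on $\{\tau>T,\ \max_{t\le T}|x_t|<k\}$, where $m_k$ is a stochastic integral with $Em_k^2\le N$. On $\{\tau>T\}$ the right side is bounded in probability as $k\to\infty$, which is a contradiction.
\end{proof}

\section{An existence theorem}

The sufficiency part of Theorem \ref{main} comes with an estimate and a stability statement.

\begin{theorem}\label{exist}
Let $p,q\in(1,\infty)$. Let $X=L^t_qL^x_p$ with \eqref{ca}, or $X=L^x_pL^t_q$ with \eqref{cb}. Let $\sigma$ be Borel and $\bS_\delta$-valued, and let $b\in X$.

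(i) For each $(t^0,x^0)$ equation \eqref{sde} has a weak solution. Every solution satisfies
\begin{equation}\label{kr}
E\int_0^Tf(t,x_t)\,dt\le N(d,\delta,p,q,T,\|b\|_X)\|f\|_X
\end{equation}
for all Borel $f\ge0$ and $T<\infty$.

(ii) Let $\sigma^n$ be Borel and $\bS_\delta$-valued. Suppose that $\sigma^n\to\sigma$ a.e., $b^n\to b$ in $X$, and $(t^n,x^n)\to(t^0,x^0)$. Then the laws on $C([0,\infty),\bR^d)$ of any solutions with the data $\sigma^n,b^n,t^n,x^n$ form a tight sequence. Each of its limit points is the law of a solution of \eqref{sde}.
\end{theorem}

The proof is in Section 6. In \cite{K20} tightness is asserted for $p\ge q$.

\section{The critical exponent}

We use the standard interior theory of uniformly parabolic equations \cite{Li,Wa}. This comprises the weak Harnack inequality, the local maximum principle, and, for the convex operator $\cP$, the Evans--Krylov theorem and the $W^{1,2}_m$ estimates for large finite $m$. The last of these include gradient bounds.

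\begin{lemma}\label{cell}
For $0\le f\in C^\infty(\bT)$ there are $\lambda\in[0,\sup f]$ and $u\in C^{1,2}(\bT)$ such that $\cP u+f=\lambda$ and $\min u=0$. Moreover, for some $\varepsilon_0=\varepsilon_0(d,\delta)>0$ and every $m<\infty$,
$$
\|u\|_{L_{\varepsilon_0}(\bT)}\le N\lambda,\qquad
\sup|Du|+\|\partial_tu\|_{L_m(\bT)}+\|D^2u\|_{L_m(\bT)}\le N_m\sup f .
$$
\end{lemma}

\begin{proof}
Let $u_\varepsilon$ be the periodic solution of $\cP u_\varepsilon-\varepsilon u_\varepsilon+f=0$. The maximum principle gives $0\le\varepsilon u_\varepsilon\le\sup f$. By periodicity, the weak Harnack inequality and the local maximum principle give $u_\varepsilon-\min u_\varepsilon\le N\sup f$. By the Evans--Krylov theorem, along a sequence $\varepsilon\downarrow0$ these differences converge in $C^{1,2}$ to some $u$, and $\varepsilon u_\varepsilon$ converges to a constant $\lambda$. The first estimate is the weak Harnack inequality for $\cP u\le\lambda$. The second follows from the $W^{1,2}_m$ estimate.
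\end{proof}

\begin{lemma}\label{local}
Let $s$ be admissible. Let $G,F$ be finite measures on $C_{2r}=C_{2r}(z)$ such that
\begin{equation}\label{fp}
\int\cP v\,dG+\int|Dv|\,dF\ge0\qquad\text{for all }v\in C_0^{1,2}(C_{2r}).
\end{equation}
Let $f$ be a nonnegative element of $C_0^\infty(C_r)$ or the indicator of a Borel subset of $C_r$. Then, with $N=N(d,\delta,s)$,
$$
\int f\,dG\le N\Big(r^{-d-2}\int f^s\,dz\Big)^{1/s}G(C_{2r})+NrF(C_{2r})\sup f .
$$
\end{lemma}

\begin{proof}
The case of indicators follows from the smooth case by passing first to open sets. By scaling we may assume that $r=1/10$. Extend $f$ periodically and take $u,\lambda$ from Lemma \ref{cell}. Since $f=\lambda-\cP u$, admissibility applied to mollifications of $u$ gives $\lambda\le N\|f\|_{L_s(\bT)}$.

In $C_{3r}\setminus C_r$ we have $\cP u=\lambda$. The bound on $\|u\|_{L_{\varepsilon_0}}$, the local maximum principle, and the interior gradient estimate imply that $u+|Du|\le N\lambda$ in $C_{2r}\setminus C_{3r/2}$. Take a cutoff function $\zeta\in C_0^\infty(C_{2r})$ equal to $1$ on $C_{3r/2}$. Then $v=\zeta u$ satisfies $\cP v\le-f+N\lambda$ and $|Dv|\le N\sup f$ in $C_{2r}$. It remains to substitute $v$ into \eqref{fp}.
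\end{proof}

Call a probability measure $G$ on $\bT$ \emph{invariant} if $\int\cP u\,dG\ge0$ for all $u\in C^{1,2}(\bT)$. The next proof uses Gehring's lemma as in \cite{FaS}.

\begin{lemma}\label{open}
For $s\in(1,\infty)$ the following are equivalent:

(a) $s>s_*$;

(b) $s$ is admissible;

(c) the invariant measures have densities that form a bounded set in $L_{s'}(\bT)$.
\end{lemma}

\begin{proof}
H\"older's inequality shows that (a) implies (b).

Assume (c) and take $u\in C^\infty(\bT)$. A partition of unity provides a smooth $a:\bT\to\bA$ such that $Lu\ge\cP u-1/2$, where $L=\partial_t+a^{ij}D_{ij}$. The Feller process on $\bT$ generated by $L$ has a stationary distribution $G$, which is invariant. Hence
$$
1=\int(1-Lu)\,dG\le\tfrac12+N\|(1-\cP u)_+\|_{L_s(\bT)},
$$
and (b) holds.

Assume (b). Since $\cP$ is subadditive, the periodic extension of an invariant $G$ satisfies \eqref{fp} with $F=0$ in every cylinder. By Lemma \ref{local} it has a density, and
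$$
\Big(r^{-d-2}\int_{C_r}G^{s'}dz\Big)^{1/s'}\le Nr^{-d-2}\int_{C_{2r}}G\,dz
$$
for all cylinders. By the parabolic Gehring lemma \cite{GS}, such an inequality persists with a slightly larger exponent and a new constant, both depending only on $d,s,N$. So (c) holds for some $s_1\in(1,s)$ in place of $s$. This gives (c) for $s$. It also gives (a), because $s_1$ is then admissible.
\end{proof}

\section{Estimates of occupation measures of It\^o processes}

In this section
$$
x_t=x_0+\int_0^t\sigma_r\,dw_r+\int_0^tb_r\,dr,\qquad B:=E\int_0^1|b_t|\,dt<\infty,
$$
where $x_0$ may be random and $\sigma_t\in\bS_\delta$, $b_t\in\bR^d$ are progressively measurable.

\begin{theorem}\label{est}
Let $p,q\in(s_*,\infty)$ satisfy
\begin{equation}\label{scal}
\frac dp+\frac2q\le1+\frac1{p\vee q},
\end{equation}
and let $X$ be either of the two mixed-norm spaces. Then for all Borel $f\ge0$
$$
E\int_0^1f(t,x_t)\,dt\le N(d,\delta,p,q)(1+B)^{1-1/(p\vee q)}\|f\|_X .
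$$
\end{theorem}

Lemma \ref{local} handles the cylinders in which the drift is small compared with the occupation measure. The main task is to count the remaining ones.

Let $P_t$ be the law of $x_t$ for $t\in[0,1)$, and let $P_t=0$ for other $t$. Define
$$
G(U)=E\int_0^1I_U(t,x_t)\,dt,\qquad F(U)=E\int_0^1|b_t|I_U(t,x_t)\,dt .
$$
By It\^o's formula, \eqref{fp} holds in every cylinder contained in $(0,1)\times\bR^d$. For $\bar z=(\bar t,\bar x)$ let
$$
M(\bar z,\rho)=\sup_{|t-\bar t|<\rho^2}P_t(K_\rho(\bar x)).
$$
This quantity is at most $1$ and is monotone under inclusion of cylinders. If $\bar t\in[0,1]$ and $\rho\le1$, then
\begin{equation}\label{mass}
\rho M(\bar z,\rho)\le N\rho^{-1}G(C_{2\rho}(\bar z))+NF(C_{2\rho}(\bar z)).
\end{equation}
To see this, take a cutoff function $\zeta$ between $K_\rho(\bar x)$ and $K_{2\rho}(\bar x)$. The interval $(\bar t-\rho^2,\bar t+\rho^2)\cap[0,1)$ has length at least $\rho^2$. On it $E\zeta(x_t)$ is bounded by its mean plus its variation, and It\^o's formula bounds the variation.

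For $\rho\in\{1,1/2,1/4,\dots\}$, a \emph{$\rho$-interval} is an interval $[j\rho^2,(j+1)\rho^2)\subset[0,1)$ with integer $j$. The next lemma uses the distance between two independent copies of the process, in the spirit of the interaction Morawetz inequality \cite{CKSTT}.

\begin{lemma}\label{two}
Suppose $M(\bar z,2R)\le m$. For a $\rho$-interval $J$, let $\omega(J)$ be the supremum of $P_t(K_\rho(y))$ over all $t\in J$ and $y$ with $\{t\}\times K_\rho(y)\subset C_R(\bar z)$, where $\sup\emptyset=0$. Then
$$
\sum_{\rho\le R}\rho\sum_J\omega(J)^2\le N(d,\delta)\,\Theta,\qquad \Theta:=m^2R+mF(C_{2R}(\bar z)).
$$
\end{lemma}

\begin{proof}
Let $(\tilde x_t,\tilde\sigma_t,\tilde b_t)$ be an independent copy of $(x_t,\sigma_t,b_t)$. Take a cutoff function $\zeta$ between $K_R(\bar x)$ and $K_{2R}(\bar x)$, and put
$$
y_t=x_t-\tilde x_t,\qquad \eta_t=\zeta(x_t)\zeta(\tilde x_t),\qquad T=(\bar t-4R^2,\bar t+4R^2)\cap[0,1).
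$$
For $0<\varepsilon\le R$ the function $g(y)=(|y|^2+\varepsilon^2)^{1/2}$ is convex, with $|Dg|\le1$ and $\Delta g\ge(d-1)/g$. So the drift of $\eta_tg(y_t)$ is at least
$$
\delta^2(d-1)\eta_t/g(y_t)-N(R^{-1}+|b_t|+|\tilde b_t|)I_{x_t,\tilde x_t\in K_{2R}(\bar x)} .
$$
Also $E\eta_tg(y_t)\le NRm^2$ on $T$. Integrating over $T$, using independence, and letting $\varepsilon\downarrow0$, we obtain
\begin{equation}\label{mor}
E\int_T\eta_t\big(|y_t|^{-1}+|b_t|+|\tilde b_t|\big)\,dt\le N\Theta .
\end{equation}

Put $l=2\sqrt d$. Take a smooth $\chi\ge0$ equal to $1$ for $|y|\le l$ and to $0$ for $|y|\ge2l$. If $\rho\le R$ and $\omega(J)>0$, then $J\subset T$ and $\omega(J)^2\le\sup_{t\in J}E\eta_t^3\chi(y_t/\rho)$. We bound this supremum by the mean plus the variation and apply It\^o's formula. This gives
$$
\rho\,\omega(J)^2\le NE\int_J\eta_t\Big[\rho^{-1}I_{|y_t|\le2l\rho}+(|b_t|+|\tilde b_t|)\Big(I_{l\rho\le|y_t|\le2l\rho}+\frac\rho R\Big)\Big]dt .
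$$
The sum of the bracket over dyadic $\rho\le R$ is at most $N(|y_t|^{-1}+|b_t|+|\tilde b_t|)$. Now use \eqref{mor}.
\end{proof}

A \emph{cell} $Q$ of size $r=r_Q\in\{1,1/2,\dots\}$ is the product of an $r$-interval and a dyadic cube of edge $r$. Let $z_Q$ be its center and put $m_Q=r^{-2}G(Q)$. The sum of $m_Q$ over the cells sharing a time interval is $1$. Given $\kappa\in(0,1)$, call $Q$ \emph{good} if $C_{2r}(z_Q)\subset(0,1)\times\bR^d$ and
\begin{equation}\label{good}
rF(C_{2r}(z_Q))\le\kappa\sup_{n\ge1}n^{-d-2}G(C_{nr}(z_Q)).
\end{equation}
All other cells are \emph{bad}.

\begin{lemma}\label{pack}
For every $\varepsilon>0$,
$$
\sum_{Q\ \mathrm{bad}}r_Qm_Q^{1+\varepsilon}\le N(d,\delta,\kappa,\varepsilon)(1+B).
$$
\end{lemma}

\begin{proof}
For each $r$, the cells with $C_{2r}(z_Q)\not\subset(0,1)\times\bR^d$ lie over at most eight $r$-intervals. Their total contribution is at most $16$. From now on we consider cells with $m_Q>0$ that violate \eqref{good}.

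\emph{Step 1: passing to cylinders on which $M$ doubles.} Set $\theta=(d+3)/\varepsilon$. Choose $n=n_Q\in\{1,2,4,\dots\}$ maximizing $n^{-\theta}M(z_Q,nr_Q)$. Put $\rho_Q=nr_Q$ and $M_Q=M(z_Q,\rho_Q)$. Then
\begin{equation}\label{doub}
m_Q\le n^{-\theta}M_Q,\qquad M(z_Q,32\rho_Q)\le32^\theta M_Q .
\end{equation}
If $\rho_Q>1$, then $m_Q^\varepsilon\le r_Q^{d+3}$. Such cells contribute at most $\sum_rr^{d+2}$, and we discard them. For the others, \eqref{mass} and the failure of \eqref{good} give
\begin{equation}\label{charge}
\rho_QM_Q\le N_0n^{d+1}F(C_{2\rho_Q}(z_Q)).
\end{equation}
Fix $n$ and $m\in\{1,1/2,\dots\}$. Let $\cB$ be the family of remaining cells with $n_Q=n$ and $m/2<M_Q\le m$. We will show that
\begin{equation}\label{class}
\sum_{Q\in\cB}r_Qm_Q\le Nn^{d+2}B .
\end{equation}
This suffices, since $m_Q^\varepsilon\le n^{-d-3}m^\varepsilon$ on $\cB$ and we can sum over $n$ and $m$.

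\emph{Step 2: a covering.} Define
$$
\Lambda(z)=\sup\{R\in(0,32]:M(z,R)\le32^\theta m\},\qquad\sup\emptyset=0 .
$$
By the monotonicity of $M$, this function is $1$-Lipschitz in the parabolic metric. By \eqref{doub}, $\Lambda(z_Q)\ge32\rho_Q$ for $Q\in\cB$. Put $\beta=m/(4N_0n^{d+1})$, and let $R_Q$ be the largest $R\in\{2\rho_Q,4\rho_Q,\dots\}$ such that
$$
16R\le\Lambda(z_Q),\qquad F(C_R(z_Q))\ge\beta R .
$$
The value $R=2\rho_Q$ qualifies by \eqref{charge}. Selecting in order of decreasing radius, we find among the $C_{R_Q}(z_Q)$ disjoint cylinders $C_{R_i}(z_i)$ such that each $C_{R_Q}(z_Q)$ lies in some $C_{3R_i}(z_i)$. We claim that
\begin{equation}\label{cover}
M(z_i,6R_i)\le32^\theta m,\qquad\sum_iR_i\le B/\beta,\qquad\sum_iF(C_{6R_i}(z_i))\le NB .
\end{equation}
The first two inequalities follow from the definitions and disjointness. For the third we distinguish two cases. If $128R_i\le\Lambda(z_i)$, the maximality of $R_i$ gives
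$$
F(C_{8R_i}(z_i))<8\beta R_i\le8F(C_{R_i}(z_i)),
$$
and these terms add up to at most $8B$. For the other $i$ we have $10R_i\le\Lambda\le134R_i$ on $C_{6R_i}(z_i)$. Those of these cylinders that contain a given point therefore have comparable radii. Their number is at most $N(d)$, because the $C_{R_i}(z_i)$ are disjoint. This proves \eqref{cover}.

\emph{Step 3: counting.} Fix $i$ and $\rho=nr$. Consider the cells $Q\in\cB$ of size $r$ with $C_{R_Q}(z_Q)\subset C_{3R_i}(z_i)$. Define $\omega$ as in Lemma \ref{two} with $\bar z=z_i$ and $R=3R_i$. Let $k_i(\rho)$ be the number of $\rho$-intervals $J$ with $\omega(J)>m/2$. Since $M_Q>m/2$, the time interval of each of our cells lies in the $2\rho^2$-neighborhood of one of these $J$. The cells are disjoint and lie in $C_{3R_i}(z_i)$, so \eqref{cover} gives
$$
\sum_Qr_Qm_Q=r^{-1}\sum_QG(Q)\le Nr^{-1}\rho^2m\,k_i(\rho)=Nnm\,\rho k_i(\rho).
$$
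By Lemma \ref{two}, $\sum_\rho\rho k_i(\rho)\le N\big(R_i+m^{-1}F(C_{6R_i}(z_i))\big)$. Summing over $i$ and using \eqref{cover} again, we get \eqref{class}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{est}]
We use a level set argument of the kind introduced by Caffarelli and Peral \cite{CP}. Let $X'$ be the space with the exponents $p',q'$ and the same order of integration as $X$.

By duality it suffices to consider continuous $f$ with compact support. For such $f$ we may approximate the process: we truncate $x_0$ and $b_t$ and add a small independent Gaussian vector to $x_0$. We may thus assume that $G$ has a density $G(t,x)$ bounded by a multiple of $e^{-|x|}$. In particular, $\|G\|_{X'}<\infty$, and our task is to estimate this norm.

Let $H=\sup_{Q\ \mathrm{bad}}m_Qr_Q^{-d}I_Q$ and $l=p'\wedge q'>1$. By \eqref{scal},
$$
\|r_Q^{-d}I_Q\|_{X'}=r_Q^{2-d/p-2/q}\le r_Q^{1/l}.
$$
The triangle inequality in the space with the exponents $p'/l,q'/l$ and Lemma \ref{pack} yield
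\begin{equation}\label{H}
\|H\|_{X'}^l\le\sum_{Q\ \mathrm{bad}}r_Qm_Q^l\le N_\kappa(1+B).
\end{equation}

Let $\bM$ be the uncentered maximal operator over the cylinders $C_r(z)$. It is dominated by the composition of the maximal operators in $t$ and in $x$. By the Fefferman--Stein inequality \cite{FeS}, it is bounded in all mixed-norm spaces with exponents in $(1,\infty)$.

Fix $s_*<s<s_1<p\wedge q$ and $f\ge0$ with $\|f\|_X=1$. On $[0,1)\times\bR^d$ set
$$
h(z)=\sup_{Q\ni z}\Big(|Q|^{-1}\int_Qf^{s_1}\Big)^{1/s_1},\qquad U_\lambda=\{h>\lambda\}.
$$
Then $f\le h$ a.e.\ on this strip and $\|h\|_X\le N$. The set $U_\lambda$ is the disjoint union of the maximal cells $Q$ on which the mean of $f^{s_1}$ exceeds $\lambda^{s_1}$.

Let $A>1$. If such a $Q$ is bad, then $G(Q)\le\int_QH$. If it is good, then $r_Q<1$, and maximality gives $|Q\cap U_{A\lambda}|\le2^{d+2}A^{-s_1}|Q|$. The supremum in \eqref{good} is at most $N\int_Q\bM G$. Hence Lemma \ref{local} gives
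$$
G(Q\cap U_{A\lambda})\le N(A^{-s_1/s}+\kappa)\int_Q\bM G .
$$
Adding up, we get
$$
G(U_{A\lambda})\le N(A^{-s_1/s}+\kappa)\int_{U_\lambda}\bM G+\int_{U_\lambda}H .
$$
We integrate over $\lambda>0$, apply H\"older's inequality, and take the supremum over $f$. The result is
$$
\|G\|_{X'}\le N_1(A^{1-s_1/s}+A\kappa)\|G\|_{X'}+N_1A\|H\|_{X'},
$$
with $N_1$ independent of $A$ and $\kappa$. Choose first $A$ and then $\kappa$ so that the first coefficient on the right is at most $1/2$. The theorem now follows from \eqref{H}.
\end{proof}

\section{Proofs of Theorems \ref{exist} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{exist}]
There is $\gamma<1$ such that all processes of Section 5 satisfy
\begin{equation}\label{both}
E\int_0^1f(t,x_t)\,dt\le N(1+B)^\gamma\|f\|_X,\qquad f\ge0 .
\end{equation}
If the inner exponent of $X$ is $p\vee q$, this holds with $\gamma=d/p$ by \cite[Theorem 4.3]{K20}, taken with $A_t=t$ and $r_t=c_t=1$. Otherwise the assumptions of Theorem \ref{est} are fulfilled. From here on we follow Skorokhod's compactness method, as does \cite{K20}.

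Given a solution of \eqref{sde}, let $\tau_k$ be the first time at which $\int_0^t|b(t^0+r,x_r)|\,dr$ reaches $k$. Apply \eqref{both} with $f=|b(t^0+\cdot,\cdot)|$ to the process obtained by switching off the drift at $\tau_k$. We find that the finite number $B_k=E\int_0^{1\wedge\tau_k}|b(t^0+t,x_t)|\,dt$ satisfies $B_k\le N(1+B_k)^\gamma\|b\|_X$. So the $B_k$, and hence $B$, are bounded in terms of $\|b\|_X$. The same argument applies on each interval $[j,j+1]$, and \eqref{kr} follows.

We turn to (ii). The constant in \eqref{kr} can be taken independent of $n$. The stochastic integrals form a tight sequence. For each $R$, so do the integrals of $b^nI_{|b^n|\le R}$. By \eqref{kr}, the expected variation on $[0,T]$ of the remaining term is at most $N\sup_n\|b^nI_{|b^n|>R}\|_X$. This tends to zero as $R\to\infty$, because $b^n$ converges in $X$. Tightness follows.

Let the laws $P^n$ converge along a subsequence to $P^0$. Estimate \eqref{kr} passes to $P^0$, first for continuous $f$ with compact support and then for all Borel $f\ge0$. Put $\sigma^0=\sigma$, $b^0=b$, and for $u\in C_0^\infty(\bR^{d+1})$ let
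$$
g^n(t,x)=\partial_tu+\tfrac12\tr\big((\sigma^n)^2(t^n+t,x)D^2u\big)+b^n(t^n+t,x)\cdot Du .
$$
By dominated convergence and the continuity of translations, $g^n\to g^0$ in $X$. If $t_1<t_2$ and $\Psi$ is a bounded continuous function of the path up to time $t_1$, then for $n\ge1$
$$
E^n\Psi\Big(u(t_2,x_{t_2})-u(t_1,x_{t_1})-\int_{t_1}^{t_2}g^n(t,x_t)\,dt\Big)=0 .
$$
For any $n\ge0$, replacing $g^n$ with a continuous compactly supported $g$ changes the left side by at most $N\|g^n-g\|_X$. Letting $n\to\infty$ and then $g\to g^0$, we obtain the equality for $n=0$.

Thus $P^0$ solves the martingale problem, and the drift is integrable along its paths. Consequently, $m_t=x_t-x^0-\int_0^tb\,dr$ is a continuous local martingale with quadratic variation $\int_0^t\sigma^2\,dr$; see \cite[Lemma 4.6]{K20}. Then \eqref{sde} holds with the Wiener process $w_t=\int_0^t\sigma^{-1}dm_r$. This proves (ii).

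To get existence, apply (ii) to mollifications $\sigma^n$ of $\sigma$ and to $b^n\in C_0^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency is contained in Theorem \ref{exist}. By Example \ref{trap}, the conditions not involving $s_*$ are necessary. If the inner exponent is at most $s_*$, it is not admissible by Lemma \ref{open}, and Theorem \ref{none} applies.
\end{proof}

\section{Proof of Theorem \ref{value}}

Since $s_*$ is nondecreasing in $k:=\delta^{-2}$, we may assume that $k\ge2d-1$. Put
$$
c=k+1-d,\qquad s_0=1+d\mu=d+1-\frac{2d}{k+1}.
$$
Then $s_0\ge d$, with equality only for $k=2d-1$. We work with pairs $\nu=(\tau,M)$, where $\tau\in\bR$ and $M$ is a symmetric matrix with eigenvalues $\lambda_1\le\dots\le\lambda_d$. Set
$$
\cF(\nu)=\tau+\sum_i\big((\lambda_i)_+-k^2(\lambda_i)_-\big),\qquad\nu[v]=\big(\partial_tv,\tfrac12\delta^2D^2v\big),\qquad A=(c,I).
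$$
Then $\cF$ is Lipschitz and nondecreasing, and $\cF(\nu[v])=-\cP(-v)$.

\subsection*{The lower bound}
We use a staircase laminate, as in \cite{AFS,DL}. Identify pairs with diagonal $M$ with vectors $(\nu_0,\dots,\nu_d)$, and denote the basis vectors by $e_0,\dots,e_d$. Let $Y_0=k+1$ and $Y_i=1+1/k$ for $i\ge1$. Then
$$
\cF(A-Y_ie_i)=0\quad(0\le i\le d),\qquad\sum_{i=0}^dA_i/Y_i=s_0 .
$$

Fix $h>0$. We build a martingale that starts at $(c,0,\dots,0)$ and changes one coordinate at each step. In round $j=0,\dots,n$ we treat successively $i=0,\dots,d$, omitting $i=0$ when $j=0$. The $i$th coordinate jumps either up to $(1+h)^jA_i$ or down to $(1+h)^j(A_i-Y_i)$. In the second case the martingale stops. Its value is then coordinatewise at most $(1+h)^j(A-Y_ie_i)$, so that $\cF\le0$ there. For $j\ge1$ the conditional probability of stopping is $hA_i/((1+h)Y_i)$. Hence the terminal value $\nu^*$ satisfies
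$$
E\,\cF(\nu^*)_+^s\le N\Big[(1+h)^s\prod_{i=0}^d\Big(1-\frac{hA_i}{(1+h)Y_i}\Big)\Big]^n .
$$
If $1\le s<s_0$ and $h$ is small, this tends to zero as $n\to\infty$.

We realize the martingale by means of lacunary frequencies, a device of Bourgain \cite{Bo}. With independent $\theta_j$ uniformly distributed on $\bR/\bZ$, write
$$
\nu^*=ce_0+\sum_jg_j(\theta_1,\dots,\theta_j)e_{i(j)},
$$
where $g_j$ has mean zero in $\theta_j$. At the cost of an arbitrarily small error in $L_s$, we may assume that the $g_j$ are trigonometric polynomials. Let $n_j=m^{3^j}$, where $m$ is a large integer.
\begin{itemize}
\item If $i(j)=0$, put $\theta_j=n_jt$ and $v_j=n_j^{-1}\partial_{\theta_j}^{-1}g_j$.
\item If $i(j)\ge1$, put $\theta_j=n_jx^{i(j)}$ and $v_j=2\delta^{-2}n_j^{-2}\partial_{\theta_j}^{-2}g_j$.
\end{itemize}
As $m\to\infty$, we have $\nu[v_j]-g_je_{i(j)}\to0$ uniformly. Testing on characters shows that the joint distribution of the functions $\theta_j$ on $\bT$ tends to the uniform one. For $v=\sum_jv_j$, the norm in $L_s(\bT)$ of
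$$
\cF(ce_0+\nu[v])_+=c\,(1-\cP(-v/c))_+
$$
can therefore be made arbitrarily small. So $s$ is not admissible, and $s_*\ge s_0$.

\subsection*{The upper bound for $k=2d-1$ and for $d=2$}
We follow the scheme that Chen, Trudinger, and Wang \cite{CTW} used for elliptic equations: an inequality of Morse type is integrated against a power weight and combined with an obstacle problem in a cone. For earlier forms of these ideas see \cite{BM,KT}. The parabolic inequality we need comes from complex geometry.

\begin{lemma}\label{morse}
Let $d=2$, $\psi\in C^\infty(\bT)$, and $\beta,\gamma\in\bR$. Let $Z$ be a Hermitian $2\times2$ matrix with $\det Z<0$. Then
$$
\int_\bT(\gamma+\beta\partial_t\psi)_+\big(\det(Z+D^2\psi)\big)_-\,dz\ge\gamma|\det Z| .
$$
\end{lemma}

\begin{proof}
By continuity in $Z$ and by scaling, we may assume that the entries of $Z/\pi$ are Gaussian integers. The flat torus $Y=\mathbb C^2/(\bZ^2+i\bZ^2)$ then carries a holomorphic line bundle $L$ with a metric $e^{-\phi}$ such that the complex Hessian of $\phi$ is $Z$. Moreover, $\dim H^1(Y,L^j)=j^2\pi^{-2}|\det Z|$; see \cite[\S\S2, 3, 16]{Mu}. The weight $\phi_t(\zeta)=\phi(\zeta)+4\psi(t,\operatorname{Re}\zeta)$ has the complex Hessian $Z+D^2\psi$.

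Let $B_{j,t}=\sum_l|\alpha_l|^2e^{-j\phi_t}$, where $\{\alpha_l\}$ is an orthonormal basis of the $L^j$-valued $(0,1)$-forms that are harmonic for this metric. Berman's local Morse inequality \cite[Theorem 1.1]{Be} states that, pointwise,
$$
\limsup_{j\to\infty}j^{-2}B_{j,t}\le\pi^{-2}\big(\det(Z+D^2\psi)\big)_- .
$$
The elliptic estimates on balls of radius $j^{-1/2}$ used there also bound $j^{-2}B_{j,t}$. The bound depends on finitely many derivatives of the weight, so it is uniform in $t$.

Fix a basis of $H^1(Y,L^j)$, and let $\Delta(t)$ be the Gram determinant of its harmonic representatives for the weight $j\phi_t$. These depend smoothly on $t$. Their $t$-derivatives are $\bar\partial$-exact, hence orthogonal to the harmonic forms. Therefore
$$
(\ln\Delta)'=-4j\int_Y\partial_t\psi\,B_{j,t}.
$$
Since $\Delta(0)=\Delta(1)$,
$$
\gamma\pi^{-2}|\det Z|=\int_0^1\int_Y(\gamma+\beta\partial_t\psi)\,j^{-2}B_{j,t}.
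$$
Replace $\gamma+\beta\partial_t\psi$ with its positive part and apply Fatou's lemma.
\end{proof}

Let $S_j(M)$ be the elementary symmetric functions of the eigenvalues, and let $\Gamma_{d-1}=\{M:S_1,\dots,S_{d-1}>0\}$. This cone is convex, and $S_{d-1}$ vanishes on its boundary. Its elements have $\lambda_2>0$, and $S_d/S_{d-1}$ is concave on it; see \cite[\S2]{HS}. For $M\in\Gamma_{d-1}$ put
$$
e=S_{d-1}(M)/d,\qquad H=\det M/e,\qquad\xi=\tau/c .
$$
With $\ell=d/c\le1$ and $\alpha=2/(1+\ell)=s_0-d+1$, define
$$
g=\min(\xi+\ell H,\ \ell\xi+H)=\xi\wedge H+\ell(\xi\vee H),
$$
$$
\Gamma=\{\nu:M\in\Gamma_{d-1},\ g>0\},\qquad\Phi(\nu)=e\,(\xi\vee H)^{\alpha-1}g\quad\text{on }\Gamma,
$$
and let $\Phi=0$ outside $\Gamma$. The set $\Gamma$ is an open convex cone containing all pairs with $\tau>0$, $M>0$. We have $H\le\tr M/d$, and $eg\to0$ at $\partial\Gamma$. So $\Phi$ is continuous. It is homogeneous of degree $s_0$, and we claim that
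\begin{equation}\label{PhiF}
\Phi(\nu)\le N|\nu|^{s_0-1}\cF(\nu)_+ .
\end{equation}
It suffices to check that $cg\le\cF$ on $\Gamma$. If $\lambda_1\ge0$, then $cg\le\tau+dH\le\cF$. If $\lambda_1<0$, put $y=-c^2H/d>0$. The identity $d/H=\sum_i1/\lambda_i$ and Cauchy's inequality give
$$
\frac1{|\lambda_1|}=\frac{c^2}y+\sum_{i\ge2}\frac1{\lambda_i}\ge\frac{k^2}{y+\sum_{i\ge2}\lambda_i}.
$$
Hence $cg\le cg/\ell\le\tau-y\le\cF$.

\begin{lemma}\label{quasi}
If $k=2d-1$ or $d=2$, then $\int_\bT\Phi(A+\nu[v])\,dz\ge1$ for all $v\in C^{1,2}(\bT)$.
\end{lemma}

\begin{proof}
Let $\cS$ be the set of $\phi\in C^\infty(\bT)$ such that $A+\nu[\phi]\in\Gamma$ everywhere.

\emph{Step 1: $v\in\cS$.} Evaluate $e,H,\xi$ at $A+\nu[v]$. For $j\ge1$ the divergence structure of $S_j(D^2v)$ gives, with integrals over the period cube,
$$
\int S_j(D^2v)\,dx=0,\qquad(j+1)\int\partial_tv\,S_j(D^2v)\,dx=\frac d{dt}\int vS_j(D^2v)\,dx .
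$$
Expanding $e$ and $eH=\det M$ in the $S_j(D^2v)$, we obtain
\begin{equation}\label{null}
\int_\bT e=\int_\bT eH=\int_\bT e\xi=1 .
\end{equation}
If $k=2d-1$, then $\Phi=e(\xi+H)$, and we are done.

Let $d=2$ and $k>3$, so that $1<\alpha<2$. For $W=\frac12\left(\begin{smallmatrix}1&i\\-i&1\end{smallmatrix}\right)$ we have $\det(M-yW)=e(H-y)$. Lemma \ref{morse} with $Z=I-yW$, $\psi=\delta^2v/2$, and $\gamma=y-1$ gives
\begin{equation}\label{level}
\int_\bT e\,(y-\xi)_+(y-H)_+\,dz\ge(y-1)_+^2
\end{equation}
for $y>1$. For $y\le1$ this is trivial. Splitting the next integral at $y=\xi\vee H>0$, one computes
$$
\Phi=(2-\alpha)(\alpha-1)\int_0^\infty e\,\big[(y-\xi)_+(y-H)_+-y^2+y(\xi+H)\big]y^{\alpha-3}\,dy .
$$
The integral converges absolutely and uniformly on compact subsets of $\Gamma$. Now \eqref{null} and \eqref{level} yield $\int_\bT\Phi\ge\Phi(A)=1+\ell$.

\emph{Step 2: general $v$.} We may assume that $v$ is smooth. Set $\bar v=\sup\{\phi\in\cS:\phi\le v\}$. The family $\cS$ is convex, contains $0$, and is invariant under translations and addition of constants. It is also closed under regularized maxima, since $\Gamma$ is convex and is preserved by adding a nonnegative matrix to $M$.

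If $\phi_1,\phi_2\in\cS$ lie below $v$, then so do
$$
\phi_1(\cdot+z)-N|z|\quad\text{and}\quad\tfrac12\big(\phi_1(\cdot+z)+\phi_2(\cdot-z)\big)-N|z|^2,
$$
where $N$ depends on $v$. Thus $\bar v$ is Lipschitz and semiconcave in $(t,x)$. By compactness of $\bT$ and closure under regularized maxima, $\bar v$ is a uniform limit of elements of $\cS$.

Its mollifications $\bar v^\varepsilon$ therefore satisfy $A+\nu[\bar v^\varepsilon]\in\overline\Gamma$. As $\tr M\ge0$ on $\overline\Gamma$, semiconcavity shows that the $\nu[\bar v^\varepsilon]$ are uniformly bounded. Step 1 applies to $(1-\varepsilon)\bar v^\varepsilon\in\cS$, and dominated convergence gives $\int_\bT\Phi(A+\nu[\bar v])\ge1$.

We have $\nu[\bar v]=\nu[v]$ a.e.\ on $\{\bar v=v\}$. Since $\Phi\ge0$, it remains to show that $A+\nu[\bar v]\notin\Gamma$ a.e.\ on $\{\bar v<v\}$. By Aleksandrov's theorem, $\bar v$ has a second order Taylor polynomial $T$ at almost every $z_0$. Suppose that $\bar v(z_0)<v(z_0)$ and $A+\nu[T](z_0)\in\Gamma$. Take $\eta>0$ small and then $\rho>0$ small, and put $\tilde T=T+\eta(\rho^2/2-|z-z_0|^2)$. For $|z-z_0|\le\rho$ we have $\tilde T<v$ and $A+\nu[\tilde T]\in\Gamma$. Also $\tilde T<\bar v$ for $|z-z_0|=\rho$, while $\tilde T(z_0)>\bar v(z_0)$. Take in this ball a regularized maximum of $\tilde T$ and an element of $\cS$ close to $\bar v$, and subtract a small constant. This produces an element of $\cS$ that lies below $v$ and exceeds $\bar v$ at $z_0$, which is impossible.
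\end{proof}

Under the assumptions of Lemma \ref{quasi}, take $f\in C^\infty(\bT)$ with $0\le f\le1$, and take $u,\lambda$ from Lemma \ref{cell}. With $\varepsilon=(c+dk^2)^{-1}$, the field $\nu=\varepsilon\lambda A+\nu[-u]$ satisfies $\cF(\nu)\le\lambda-\cP u=f$. By Lemma \ref{quasi}, homogeneity, \eqref{PhiF}, and the $L_m$ bounds of Lemma \ref{cell}, for every $\eta>0$
$$
(\varepsilon\lambda)^{s_0}\le N\int_\bT f|\nu|^{s_0-1}\,dz\le N_\eta\|f\|_{L_{1+\eta}(\bT)} .
$$
Every invariant $G$ satisfies $\int f\,dG\le\lambda$. Hence $G(U)\le N_\eta|U|^{1/(s_0+s_0\eta)}$ for Borel $U$. So condition (c) of Lemma \ref{open} holds for all $s>s_0$. We conclude that $s_*=s_0$ if $k=2d-1$ or $d=2$.

\subsection*{The upper bound for $d\ge3$}
We have $k\ge3$, so $s_*(2,\delta)=1+2\mu$. It remains to show that, if $s$ is admissible in dimension $2$, then $s+d-2$ is admissible in dimension $d$.

Write $x=(x',x'')\in\bR^2\times\bR^{d-2}$, and let $\cP'$ be the operator $\cP$ in the variables $(t,x')$. Take $u\in C^\infty(\bT)$ and put $f=(1-\cP u)_+$ and $\varepsilon=\delta^2/d$. Define
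$$
v(t,x',y)=\max_{x''}\big(u(t,x',x'')-\tfrac\varepsilon2|x''-y|^2\big),\qquad h=(\tfrac12-\cP'v)_+ .
$$
The function $v$ is periodic, Lipschitz, and semiconvex, and its derivatives are understood pointwise a.e. For mollifications $v^\eta$, the functions $(\frac12-\cP'v^\eta)_+$ are uniformly bounded and converge to $h$ a.e. Admissibility of $s$, applied for each $y$, thus gives $\int_\bT h^s\ge1/N$.

Let $v$ be twice differentiable at $(t,x',y)$, and let $x''$ attain the maximum. With the derivatives of $u$ taken at $(t,x',x'')$, we have
$$
y=x''-\varepsilon^{-1}D_{x''}u,\qquad\partial_tu=\partial_tv,\qquad V:=\operatorname{diag}(D^2_{x'}v,\varepsilon I)-D^2u\ge0 .
$$
It follows that $\cP u\le\cP'v+\frac12-\frac12\delta^2\tr V$. If $h(t,x',y)>0$, this gives $h+\frac12\delta^2\tr V\le f(t,x',x'')$. At such a point the Jacobian of the map $x''\mapsto y$ is at most $Nf^{d-2}$. The area formula for fixed $(t,x')$ now yields
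$$
1/N\le\int_\bT h^s\le N\int_\bT f^{s+d-2}.
$$
This completes the proof of Theorem \ref{value}.\qed

\begin{remark}\label{last}
The restriction on $d$ and $k$ in Lemma \ref{quasi} enters only in Step 1. If the inequality of that step holds for $d\ge3$ and $k>2d-1$, then $s_*=1+d\mu$ in this case too. We have not proved this. Theorems \ref{main} and \ref{exist} do not depend on it.
\end{remark}

\end{document}
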